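# Two probes in Yao's table model: a short proof and a near-linear bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G_q(n)$ be the largest universe size for which every set of $n$ keys can be arranged in $n$ cells so that membership is decided with $q$ adaptive probes. He recently proved that $G_2(n)=O(n^2\log^2 n)$. We give a half-page proof of the stronger bound $G_2(n)=O(n^2\log n)$, using only averaging, the AM–GM inequality and Stirling's formula. Keeping more terms in one sum improves this to $G_2(n)=n^{1+o(1)}$. The same count also gives a short proof of He's bound for every fixed $q\ge 3$.

## 1. Introduction

### The model

In Yao's full-table model [8], each $n$-element set $S\subseteq[m]=\{1,\dots,m\}$ is stored as a permutation of its elements in a table of $n$ cells. Given a query $x\in[m]$, a deterministic algorithm probes $q$ cells and must decide whether $x\in S$.

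The address of probe $t$ is a function $\alpha_t(x,y_1,\dots,y_{t-1})\in[n]$ of the query and the earlier replies. The answer is a function of $x,y_1,\dots,y_q$. We pad shorter runs with dummy probes, and define these functions arbitrarily on reply sequences that never occur.

A storage rule together with a correct algorithm is a *$q$-probe scheme*. We write $G_q(n)$ for the largest $m$ that admits one. All asymptotics are for $n\to\infty$ with $q$ fixed. Put $\operatorname{Tow}_1(x)=x$ and $\operatorname{Tow}_{t+1}(x)=2^{\operatorname{Tow}_t(x)}$.

### Previous results

Yao [8] proved that $G_1(n)=2n-2$ for $n>2$. For $q<\lceil\log_2(n+1)\rceil$, his Ramsey argument bounds $G_q(n)$ by a tower of height $n$. Jobson showed that $G_2(n)\ge 3n-4$ (see [3, §1.2]). Howard [4] proved an $O(n^2\log n)$ upper bound for two *nonadaptive* probes.

To our knowledge, the best upper bounds for adaptive probes, and their only previous proofs, are due to He [3]. The main theorem of that paper is
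$$G_2(n)=O(n^2\log^2 n).$$
It also proves that $G_q(n)\le \operatorname{Tow}_{q-1}(n^{1+o(1)})$ for fixed $q\ge3$. A separate result of [3], relating membership to search, is not considered here.

### What is new

Our main contribution is the short proof, in Section 2, of the following strengthening of He's two-probe theorem.

**Theorem 1.** $G_2(n)=O(n^2\log n)$.

That proof is complete by itself. Section 3 extends it to two further results.

**Theorem 2.** $G_2(n)\le n\exp\big(O(\sqrt{\log n\log\log n})\big)$.

Since $G_2(n)\ge n$, this gives $G_2(n)=n^{1+o(1)}$. The exponent was previously known only to lie between $1$ and $2$.

**Theorem 3 (He [3]).** For every fixed $q\ge3$,
$$G_q(n)\le \operatorname{Tow}_{q-1}\Big(n\exp\big(O_q(\sqrt{\log n\log\log n})\big)\Big).$$

This is the full quantitative form proved in [3]. Here our contribution is only a shorter proof.

## 2. The short proof

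**Proof of Theorem 1.** Put $u=2n^2$ and $p=1/(2n)$, so that $up=n$ and $up^2=1/2$. Consider a two-probe scheme on $[m]$. We may assume that $m\ge u$.

*Step 1: fix the first probe.* Let $k=\lceil un/m\rceil\le n$, and let $J$ consist of the $k$ cells that are probed first by the most queries. At least $km/n\ge u$ queries start in $J$. Let $U$ be a set of $u$ of them. Group the $n$-subsets of $U$ according to what their tables hold in the cells of $J$. There are at most $u^k$ classes.

*Step 2: bound one class $\mathcal F$.* Each query $x\in U$ gets the same first reply for all $S\in\mathcal F$, so its second address is also fixed. Partition $U$ into $P_1,\dots,P_n$ according to this address.

For $S\in\mathcal F$, the key in cell $j$ determines the answers to all queries in $P_j$, and hence determines $S\cap P_j$. That key lies in $U$. Therefore the family
$$\mathcal A_j=\{S\cap P_j: S\in\mathcal F\}$$
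has at most $u$ members. At most one member is empty and at most $|P_j|$ are singletons, so
$$\sum_{A\in\mathcal A_j}p^{|A|}\ \le\ 1+p|P_j|+up^2\ =\ \tfrac32+p|P_j|. \tag{1}$$
Since $\sum_j p|P_j|=n$, the right-hand side has average $5/2$ over $j\in[n]$.

Each $S\in\mathcal F$ is the disjoint union of its pieces $S\cap P_j$. It therefore contributes its own term $p^n$ when the product below is expanded. By AM–GM,
$$|\mathcal F|\,p^n\ \le\ \prod_{j=1}^n\ \sum_{A\in\mathcal A_j}p^{|A|}\ \le\ (5/2)^n. \tag{2}$$

*Step 3: add up the classes.* Summing (2) over the classes and applying Stirling's formula gives
$$u^k\,(5/2)^n\ \ge\ \binom un p^n\ \ge\ \frac{(u-n)^np^n}{n!}\ =\ (1-p)^n\,\frac{n^n}{n!}\ =\ e^{\,n-o(n)}. \tag{3}$$
Since $5/2<e$, this forces $k\log u=\Omega(n)$, that is, $k=\Omega(n/\log n)$. Finally, $un/m>k-1$, so $m=O(u\log n)=O(n^2\log n)$. ∎

### Comparison with the earlier proof, and credit

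We take from He [3] the outline of Step 2: fix the first reply, observe that each part has few possible intersections with $S$, and treat small and large intersections separately. The weights $p^{|A|}$ are an unnormalized form of the product measure used there. Two changes remove the technical part of that proof.

**Many first cells instead of one.** The two-probe proof in [3] fixes a single cell. This leaves only about $n\log^2n$ keys, in parts of average size $\log^2 n$. For such a part, the bound on $|\mathcal A_j|$ restricts only intersections of size about $\log n/\log\log n$ or more, and these are rare. That proof must therefore bound binomial point probabilities from below and balance them against a cutoff computed to second order,
$$\frac{\log n}{\log\log n-\log\log\log n+O(1)}.$$
Fixing about $n/\log n$ cells leaves $2n^2$ keys, and then the restriction already applies to intersections of size two. The whole tail analysis is replaced by inequality (1). The saving per class is now exponential in $n$, which pays for the additional fixed cells.

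**AM–GM instead of regularization.** In [3], the parts are cut into pieces of nearly equal size, the leftovers are discarded, and the bound on intersections is transferred to the pieces. Inequality (2) handles parts of arbitrary sizes directly.

Both devices have precedents in other problems. Step 1 is a simple form of cell sampling [6, 7]. Comparing an AM–GM bound with $n^n/n!$ is the classical counting argument for minimal perfect hashing [2, 5].

## 3. Extensions

Inequality (1) counts subsets of size at most $1$ separately from the rest. We now do the same for subsets of size at most $s$. Put
$$\Lambda=\sqrt{\ln n\,\ln\ln n},\qquad \rho=\lceil e^{2\Lambda}\rceil=n^{o(1)}.$$
In a $q$-probe scheme, call a set $U$ of keys *confined* to a set $J$ of cells if the first $q-1$ probes lie in $J$ for every query $x\in U$ and every stored set $S\subseteq U$.

**Lemma 4.** For all sufficiently large $n$, no scheme has a set of $n\rho$ keys confined to a set of at most $n/\rho$ cells.

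**Proof.** Suppose that $U$ is confined to $J$, where $|U|=u=n\rho$ and $|J|\le n/\rho$. Put
$$p=\frac1\rho,\qquad s=\Big\lceil\frac{\ln n}{\Lambda}\Big\rceil,\qquad E(z)=\sum_{i=0}^s\frac{z^i}{i!}.$$
Then $up=n$ and $up^{s+1}=n\rho^{-s}\le 1/n$.

Group the $n$-subsets of $U$ into at most $u^{n/\rho}$ classes according to the contents of $J$, and fix a class $\mathcal F$. By induction on the probes, each query $x\in U$ gets the same first $q-1$ replies for all $S\in\mathcal F$. Its last address is therefore fixed. Partition $U$ into $P_1,\dots,P_n$ according to this address.

As before, the key in cell $j$ determines $S\cap P_j$, so $\mathcal A_j=\{S\cap P_j:S\in\mathcal F\}$ has at most $u$ members. At most $|P_j|^i/i!$ of them have size $i$. Hence
$$\sum_{A\in\mathcal A_j}p^{|A|}\ \le\ E(p|P_j|)+up^{s+1}\ \le\ \Big(1+\frac1n\Big)E(p|P_j|).$$

The function $\ln E$ is concave on $[0,\infty)$. Indeed, its derivative is $1-z^s/(s!\,E(z))$, which decreases because $E(z)/z^s$ decreases for $z>0$. The numbers $p|P_j|$ have average $1$. Using Jensen's inequality in place of AM–GM in (2), we get
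$$|\mathcal F|\,p^n\ \le\ \Big(1+\frac1n\Big)^n\prod_{j=1}^nE(p|P_j|)\ \le\ e\,E(1)^n.$$

Summing over the classes as in (3) gives
$$u^{n/\rho}\,e\,E(1)^n\ \ge\ (1-p)^n\,\frac{n^n}{n!}.$$
Take $n$th roots, and use $n!\le en(n/e)^n$ and $\rho\le n$. This yields
$$E(1)\ \ge\ e\Big(1-\frac1\rho\Big)u^{-1/\rho}(e^2n)^{-1/n}\ =\ e-O\Big(\frac{\ln n}{\rho}\Big).$$
Thus $e-E(1)\le e^{-(2-o(1))\Lambda}$. On the other hand, $s\sim\sqrt{\ln n/\ln\ln n}$, so
$$e-E(1)\ >\ \frac1{(s+1)!}\ \ge\ (s+1)^{-s}\ =\ e^{-(1/2+o(1))\Lambda}.$$
These bounds contradict each other for large $n$. ∎

**Proof of Theorem 2.** Let $n$ be large, and suppose that a two-probe scheme exists with $m\ge 2n\rho^2$. Let $J$ consist of the $\lfloor n/\rho\rfloor\ge n/(2\rho)$ cells that are probed first by the most queries. At least $m/(2\rho)\ge n\rho$ queries start in $J$. Any $n\rho$ of them form a set confined to $J$, contrary to Lemma 4. Hence $G_2(n)<2n\rho^2=ne^{O(\Lambda)}$. ∎

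For $q\ge3$ we find the confined set using He's idea of applying Ramsey's theorem to blocks of cells. Like [3], we use the following classical bound.

> **Erdős–Rado bound [1].** For each $r\ge2$ there is a constant $c_r$ such that the following holds for all integers $\lambda\ge2$ and $h\ge r$. If $m\ge\operatorname{Tow}_r(c_rh\lambda\log\lambda)$, then every coloring of the $r$-subsets of $[m]$ with $\lambda$ colors admits an $h$-set whose $r$-subsets all have the same color.

**Proof of Theorem 3.** Let $n$ be large, and consider a $q$-probe scheme on $[m]$. Put $a=q^q$. Split the cells as evenly as possible into $2a\rho$ blocks, so that each block has at most $n/(a\rho)$ cells.

For a $(q-1)$-set $W\subseteq[m]$, consider the addresses
$$\alpha_t(x,y_1,\dots,y_{t-1}),\qquad 1\le t\le q-1,\quad x,y_1,\dots,y_{t-1}\in W.$$
There are at most $\sum_{t=1}^{q-1}(q-1)^t\le a$ of them. Color $W$ by the set of blocks that contain these addresses. Each color is a nonempty set of at most $a$ blocks, so there are at most $\lambda=(2a\rho)^a$ colors.

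Suppose that all $(q-1)$-subsets of some set $U$ of size $n\rho$ have the same color. Let $J$ be the union of the blocks in this color, so that $|J|\le n/\rho$. Take any run with $x\in U$ and $S\subseteq U$, and any $t\le q-1$. The query and the first $t-1$ replies lie in some $(q-1)$-subset of $U$, so probe $t$ lies in $J$. Thus $U$ is confined to $J$, contrary to Lemma 4.

No such $U$ exists, so the Erdős–Rado bound gives
$$m<\operatorname{Tow}_{q-1}\big(c_{q-1}\,n\rho\,\lambda\log\lambda\big)=\operatorname{Tow}_{q-1}\big(ne^{O_q(\Lambda)}\big).\qquad ∎$$
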